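# All Loop Conformal Invariance of AdS Supercoset Sigma Models with Ghosts at the Critical Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathbb Z_4$ supercoset sigma models for $AdS_5\times S^5$, $AdS_4\times\mathbb{CP}^3$, $AdS_3\times S^3$, $AdS_2\times S^2$ and $AdS_2\times S^2\times S^2$ are shown to be conformal to all orders in perturbation theory whenever the ghost currents are at the critical level of the gauge algebra. BRST symmetry is not used. For $AdS_5\times S^5$, a two loop beta function singles out the pure spinor level $k=-3$, and the central charge vanishes to all orders.

## 1. Introduction

In the hybrid and pure spinor formalisms, a superstring in an AdS space with Ramond-Ramond flux is described by a sigma model on a $\mathbb Z_4$ supercoset $G/H$, coupled to ghosts through their $H$ currents [1,2]. This description makes sense only if the coupled system is conformal.

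The matter sector is finite at one loop when the Killing form of $G$ vanishes [2,3]. Vallilo [4] included the ghosts of $AdS_5\times S^5$, and remarked that the level of their currents would matter only at higher loops. Berkovits [5] extended the result to all orders by combining BRST cohomology with an enlargement of $PSU(2,2|4)$ to $U(2,2|4)$. He later observed that the level $-3$ cancels the dual Coxeter number of $H$ [6]. Mazzucato and Vallilo showed that the central charge vanishes at one loop [7].

Less is known elsewhere. For $AdS_4\times\mathbb{CP}^3$, Bonelli, Grassi and Safaai [8] argued for exact conformal invariance by writing the action as an A-model plus a BRST trivial term, assuming that the latter produces only mild non-locality. The $AdS_3\times S^3$ coset is related [9,10] to the supergroup model, which is exactly conformal [11,12]. For the $AdS_2$ cosets I know only one loop results. Candu, Creutzig, Mitev and Schomerus [13] expected the one loop conditions to be insufficient for most matter cosets.

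Three results are obtained here.

1. The four families of cosets in subsection 2.2, which contain the five backgrounds above, are conformal to all orders when coupled to *any* ghost system at the critical level of $H$.
2. In $AdS_5\times S^5$, ghosts with $SO(9,1)$ currents of level $k$ give a conformal model if and only if $k=-3$. In particular, the matter coset alone fails at two loops.
3. The central charge of the $AdS_5\times S^5$ pure spinor string vanishes to all orders.

The main idea is that the beta functions depend on the ghosts only through their level, so the ghosts can be replaced by Wakimoto free fields [14]. These fields can be absorbed into the coset, which relates models with different gauge groups. The absorption is modelled on the first order form of flag manifold sigma models [15,16], and is close in spirit to the changes of variables in [6,9].

Section 2 defines the models. Section 3 proves the first result, and section 4 proves the other two. Section 5 discusses what remains open.

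## 2. Supercoset Sigma Models with Ghosts

### 2.1. Action and Couplings

Let $\mathfrak g$ be a complex Lie superalgebra with an invariant metric $\langle\,,\rangle$ and vanishing Killing form. The real form plays no role in the beta functions. Let $\sigma$ be a diagonalizable automorphism preserving the metric, with eigenspaces

$$\sigma=e^{2\pi i s}\ \text{ on }\ \mathfrak g_s,\qquad 0<s\le 1 .$$

The gauge algebra is $\mathfrak h=\mathfrak g_{s=1}$, and $\mathfrak m$ is the sum of the other eigenspaces. Let $\Theta$ be the operator equal to $s$ on $\mathfrak g_s$. The order of $\sigma$ need not be four.

The ghosts are left and right-moving conformal systems with $\mathfrak h$ currents $N$ and $\hat N$ of the same level $\kappa$,

$$N_a(z)N_b(0)\to\frac{\kappa(a,b)}{z^2}+\frac{N_{[a,b]}(0)}{z}. \tag{2.1}$$

A $\beta\gamma$ system in a representation $V$ has $\kappa=-{\rm str}_V$. The critical level is

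$$\kappa_c(a,b)=-\tfrac12\,{\rm str}_{\mathfrak h}({\rm ad}_a{\rm ad}_b). \tag{2.2}$$

Let $J=g^{-1}\partial g$ and $\bar J=g^{-1}\bar\partial g$, with $\partial=\frac12(\partial_1-i\partial_2)$. Introduce an auxiliary $\mathfrak h$ gauge field and set $Z=J-A$, $\bar Z=\bar J-\bar A$. The action is

$$S=\frac1\pi\int d^2x\,\big[\langle\bar Z,EZ\rangle+\langle N,\bar A\rangle+\langle\hat N,A\rangle\big]+S_{gh}, \tag{2.3}$$

where the coupling $E$ is an even operator on $\mathfrak g$ commuting with $\mathfrak h$ and $\sigma$. There is no gauge anomaly, since the two levels are equal. Eliminating the gauge field sets $EZ_{\mathfrak h}=N$ and $E^T\bar Z_{\mathfrak h}=\hat N$, and turns the bracket into

$$\langle\bar J_{\mathfrak m},EJ_{\mathfrak m}\rangle+\langle N,\bar J\rangle+\langle\hat N,J\rangle-\langle\hat N,E^{-1}N\rangle . \tag{2.4}$$

For $\sigma^4=1$ and $E=R\Theta$ this is the string action of [4,5] after a rescaling of the ghosts, with its usual coefficients $\frac14,\frac12,\frac34$. The loop counting parameter is $1/R$.

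I work in formal perturbation theory and use two standard facts of renormalization theory.

- Divergences are local, and can be subtracted preserving the non-anomalous symmetries.
- Two renormalizations of one classical action differ by finite local counterterms. This includes renormalizations that differ by a change of field coordinates or by the elimination of auxiliary fields.

Only the currents of the ghosts appear in the vertices, so the divergences depend on the ghosts only through (2.1). A counterterm has dimension two and spin zero. Up to total derivatives, it therefore contains one factor from $(J_{\mathfrak m},N)$ and one from $(\bar J_{\mathfrak m},\hat N)$. Invariance under $H$ and $\sigma$ makes it a change of $E$. There are no invariant vector fields to account for, since $\sigma$ fixes nothing in $\mathfrak m$.

If $y=-y^T$ is a derivation that commutes with $\sigma$ and annihilates $\mathfrak h$, then $\langle\bar J,yJ\rangle$ is a closed two-form. It has no perturbative effect, and I call such a coupling *trivial*. Let $\mathcal C$ be the space of couplings modulo trivial ones. On $\mathcal C$,

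$$\beta(E)=-\mu\frac{dE}{d\mu}=\beta_1(E)+\beta_2(E)+\dots,$$

where the $\ell$ loop term is homogeneous of degree $1-\ell$. The model is *conformal to all orders* if there is a formal series

$$E(R)=R\,\Theta+E_0+E_1R^{-1}+\dots\qquad\text{with}\qquad\beta(E(R))=0 . \tag{2.5}$$

The $E_i$ are finite counterterms, like those in [5]. The existence of such a series does not depend on the scheme.

### 2.2. The Backgrounds

The following $\mathbb Z_4$ cosets will be treated.

**(A)** Take $\mathfrak g=psl(2n|2n)$, $n\ge2$, and $\sigma(X)=-K^{-1}X^{st}K$, where $K={\rm diag}(\Omega,\Omega)$ and $\Omega$ is the standard symplectic matrix. Then $\mathfrak h=sp(2n)\oplus sp(2n)$. The case $n=2$ is $AdS_5\times S^5$.

**(B)** Take $\mathfrak g=osp(2n+2|2n)$ with $n=p+r$ and $p,r\ge1$, and $\sigma=e^{2\pi i\,{\rm ad}_x}$. The Cartan element $x$ has entries $\frac14$ in $so(2n+2)$. In $sp(2n)$ it has $p$ entries $\frac12$ and $r$ entries $0$. Then $\mathfrak h=gl(n+1)\oplus sp(2p)\oplus sp(2r)$. The case $p=r=1$ is $AdS_4\times\mathbb{CP}^3$.

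**(C)** Take $\mathfrak g=psl(n|n)\oplus psl(n|n)$, $n\ge2$, and $\sigma(a,b)=(b,(-1)^Fa)$. Then $\mathfrak h=sl(n)\oplus sl(n)$. The case $n=2$ is $AdS_3\times S^3$.

**(D)** Take $\sigma=e^{2\pi i\,{\rm ad}_x}$, either on $psl(2|2)$ with $x={\rm diag}(0,\frac12|\frac14,\frac34)$, or on $D(2,1;\alpha)$ with $x$ equal to $\frac12$ on the three positive even roots. Then $\mathfrak h$ is the Cartan subalgebra. These are $AdS_2\times S^2$ and $AdS_2\times S^2\times S^2$.

The known string ghosts are critical. On each $so(5)$ factor of $AdS_5\times S^5$, write $\kappa=k\,{\rm tr}_{\bf 4}$. Then (2.2) says $k=-3$, which is the pure spinor value [1]. The $AdS_3\times S^3$ ghosts of [10] form a $\beta\gamma$ system in the $({\bf 2},{\bf 2})$, so each $sl(2)$ has level $-2$. In $AdS_2\times S^2$ the ghosts are scalars and $\kappa=\kappa_c=0$. The ghosts of $AdS_4\times\mathbb{CP}^3$ are discussed in subsection 3.2.

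## 3. All Loop Beta Function

Subsection 3.1 linearizes the one loop flow around the string action. Subsection 3.2 maps the flow of a model into that of a model with a smaller gauge group. In this way each $\mathbb Z_4$ coset and a simpler companion model are mapped into a common model. Subsection 3.3 shows that the companions are conformal, and subsection 3.4 carries their fixed points back to the $\mathbb Z_4$ cosets.

### 3.1. One Loop Flow Near the String Action

The one loop beta function is needed for general $E$. Similar formulas without ghosts are known [3,17]. With $P=EZ$ and $\bar P=E^T\bar Z$, the equation of motion is

$$\bar\partial P+[\bar J,P]+\partial\bar P+[J,\bar P]=0 .$$

Expand $g\to ge^X$ with $X\in\mathfrak m$, keeping the ghosts fixed. The background connection only covariantizes derivatives and will be omitted. Define the following operators on $\mathfrak m$, with projection onto $\mathfrak m$ understood:

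$$\eta=E+E^T,\qquad\Pi=\eta^{-1}E,\qquad j={\rm ad}_J,\qquad\bar j={\rm ad}_{\bar J},$$

$$w={\rm ad}_J\,\pi_{\mathfrak h}\,{\rm ad}_{\bar J},\qquad\bar w={\rm ad}_{\bar J}\,\pi_{\mathfrak h}\,{\rm ad}_J,$$

$$\Gamma=\eta^{-1}\big([{\rm ad}_Z,E^T]-{\rm ad}_{EZ}\big),\qquad\bar\Gamma=\eta^{-1}\big([{\rm ad}_{\bar Z},E]-{\rm ad}_{E^T\bar Z}\big). \tag{3.1}$$

Using $\delta J=\partial X+[J,X]$, the linearized equation is $(\partial\bar\partial+a\bar\partial+\bar a\partial+U)X=0$, with

$$a=j+\Gamma,\qquad\bar a=\bar j+\bar\Gamma,$$

$$U=\Gamma\bar j+\bar\Gamma j+(1-\Pi)(j\bar j-\bar w)+\Pi(\bar jj-w).$$

Terms with derivatives of $J$ have been dropped, because $\sigma$ invariance makes their supertrace vanish. The coefficient of $\log(\Lambda/\mu)$ in the effective Lagrangian is

$${\rm str}_{\mathfrak m}(a\bar a-U)={\rm str}_{\mathfrak m}\big(\Gamma\bar\Gamma+\bar w+\Pi\,{\rm ad}_{[J,\bar J]}\big).$$

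The last term pairs $[J,\bar J]$ with a central element of $\mathfrak h$, so it is trivial. The ghost fluctuations add the usual current-current divergence ${\rm str}_{\mathfrak h}({\rm ad}_{Z_{\mathfrak h}}{\rm ad}_{\bar Z_{\mathfrak h}})$, as in [4]. Altogether,

$$\langle\bar Z,\beta_1Z\rangle={\rm str}_{\mathfrak h}({\rm ad}_Z{\rm ad}_{\bar Z})+{\rm str}_{\mathfrak m}(\Gamma\bar\Gamma). \tag{3.2}$$

The first term is $\langle\bar Z,CZ\rangle$, where $C$ is the quadratic Casimir of $\mathfrak h$. Adding a trivial coupling to $E$ leaves (3.1) unchanged.

Now put $E=R\Theta$, so that $\eta=R$. Take $Z\in\mathfrak g_s$ and $\bar Z$ in the dual eigenspace. By (3.1), $\Gamma=-{\rm ad}_Z$ when its image lies in $\mathfrak g_\psi$ with $0<\psi<s$, and $\Gamma=0$ otherwise. Likewise $\bar\Gamma=-{\rm ad}_{\bar Z}$ on these $\mathfrak g_\psi$, and $\bar\Gamma=0$ on the others. Thus $\beta_1=C+\Box$, where

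$$\langle\bar Z,\Box Z\rangle=\sum_{0<\psi<s}t_\psi,\qquad t_\psi={\rm str}_{\mathfrak g_\psi}({\rm ad}_Z{\rm ad}_{\bar Z}). \tag{3.3}$$

This is Kostant's Laplacian [18] for the twisted loop algebra, in degree one. To evaluate it, label the eigenspaces by $\psi\in[0,1)$. Cyclicity gives

$${\rm str}_{\mathfrak g_\psi}{\rm ad}_{[Z,\bar Z]}=t_\psi-t_{\psi+s},$$

with labels modulo one. Multiply by $\psi$ and sum. The right side becomes $s\sum_\psi t_\psi-\sum_{0\le\psi<s}t_\psi$, and the first sum is the Killing form. Therefore

$$\Box=-C-{\rm ad}_\zeta,\qquad\langle\zeta,v\rangle={\rm str}_{\mathfrak m}(\Theta\,{\rm ad}_v), \tag{3.4}$$

with $\zeta$ central in $\mathfrak h$. So $\beta_1(R\Theta)$ is trivial, which is the known one loop result.

Next vary $E$. The blocks where $\Gamma$ and $\bar\Gamma$ both vanish do not contribute at first order. On the other blocks,

$$R\,\delta\Gamma=\delta E\,{\rm ad}_Z+{\rm ad}_Z\,\delta E^T-{\rm ad}_{\delta EZ},$$

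and similarly for $\bar\Gamma$. The first two terms involve $\delta E$ only on $\mathfrak g_\psi$ and $\mathfrak g_{s-\psi}$. Hence $\mathcal M=d\beta_1|_\Theta$ is triangular:

$$(\mathcal M\,\delta E)_s=2\,\Box\,\delta E_s+\big(\text{terms in }\delta E_{s'}\text{ with }s'<s\big). \tag{3.5}$$

Its eigenvalues can therefore be read from (3.4).

### 3.2. Trading Ghosts for Matter

Let $y=-y^T$ be a derivation commuting with $\sigma$, diagonalizable with real eigenvalues. It splits the gauge algebra by the sign of the eigenvalue,

$$\mathfrak h=\mathfrak h_-\oplus\mathfrak h'\oplus\mathfrak h_+ .$$

For small $t>0$, the automorphism $\sigma_t=\sigma e^{2\pi ity}$ has fixed algebra $\mathfrak h'$. Let $\mathcal C'$ be the space of its couplings that also commute with $y$. Define $\iota E$ to be zero on $\mathfrak h_+$ and equal to $E$ elsewhere. Then

$$\Theta_t=\iota\Theta+ty. \tag{3.6}$$

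Since $y$ is trivial in $\mathcal C'$, the model does not depend on $t$ as long as the fixed algebra stays $\mathfrak h'$.

Suppose both models have critical ghosts. I claim that there is a map $\Phi=\iota+\Phi_1+\Phi_2+\dots$ from $\mathcal C$ to $\mathcal C'$, with $\Phi_\ell$ homogeneous of degree $1-\ell$, such that

$$\beta'(\Phi(E))=d\Phi_E\,\beta(E). \tag{3.7}$$

Any ghost system of the right level may be used to compute $\beta$. Take critical currents $N',\hat N'$ of $\mathfrak h'$, together with first order fields $\gamma,\hat\omega\in\mathfrak h_+$ and $\hat\gamma,\omega\in\mathfrak h_-$. With $u=e^\gamma$ and $\hat u=e^{\hat\gamma}$, couple them by

$$\langle\omega+N',u^{-1}(\bar\partial+\bar A)u\rangle+\langle\hat\omega+\hat N',\hat u^{-1}(\partial+A)\hat u\rangle . \tag{3.8}$$

This is the generalized Wakimoto construction. It states that $N=u(\omega+N')u^{-1}$, corrected by a one loop term linear in $\partial\gamma$, is a critical current of $\mathfrak h$. See [14], and [19] for superalgebras.

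The level follows from anomaly matching [20], an argument that applies equally to $psl(n|n)$. The action (3.8) is linear in $\omega$ and $N'$, so its anomaly is one loop exact. Since $H$ acts transitively on $\gamma$, the anomaly is fixed, up to a local counterterm, by its restriction to the stabilizer $\mathfrak h'\oplus\mathfrak h_-$ of $\gamma=0$. There it is

$$-\tfrac12{\rm str}_{\mathfrak h'}({\rm ad}\,{\rm ad})-{\rm str}_{\mathfrak h_+}({\rm ad}\,{\rm ad})=-\tfrac12{\rm str}_{\mathfrak h}({\rm ad}\,{\rm ad}),$$

where the equality uses the duality of $\mathfrak h_+$ and $\mathfrak h_-$. This is (2.2).

Gauge transformations in $\mathfrak h_\pm$ shift $\gamma$ and $\hat\gamma$, so they can be used to set $u=\hat u=1$. This gauge is algebraic. It amounts to using $\gamma$, $\hat\gamma$ and the coordinates of $G/H$ as coordinates on $G/H'$. The fields $\omega$ and $\hat\omega$ then impose $\bar A_+=A_-=0$, and the $\mathfrak h_\pm$ part of (2.3) becomes

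$$\langle\bar J_+,EJ_-\rangle+\langle\bar J_--\bar A_-,E(J_+-A_+)\rangle .$$

The second term disappears when the auxiliary fields $\bar A_-$ and $A_+$ are eliminated. What remains is exactly (2.3) for $G/H'$, with coupling $\iota E$ and ghosts $N',\hat N'$.

The two loop expansions are thus renormalizations of one classical action, and they differ by finite local counterterms. Every step above involves $g$ only through $J$, and respects $H'$, $\sigma$ and $y$. By subsection 2.1, the counterterms are then changes of the coupling in $\mathcal C'$. The $\ell$ loop counterterm defines $\Phi_\ell$. Differentiating $E'=\Phi(E)$ with respect to the scale gives (3.7).

As a check, the same construction for $\mathfrak g=\mathfrak h=sl(2)$ relates the current-current model at level $-2$ to the $S^2$ sigma model. Their scheme independent ratios $b_2/b_1^2$ of two loop to squared one loop coefficients are $-k/2$ and $1$, which agree at $k=-2$.

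The $AdS_4\times\mathbb{CP}^3$ ghosts are themselves of the form (3.8). Their constraints are solved by $\lambda^\alpha_I=\lambda^\alpha u_I$ and $\lambda^{\dot\alpha I}=\lambda^{\dot\alpha}v^I$ with $u_Iv^I=0$ [8]. Generic solutions form a $(\mathbb C^*)^2$ bundle over the full flag manifold of $H$. Here $\mathfrak h'$ is the Cartan subalgebra, and $N'$ is linear in the two momenta of the fibre, so it has level zero. These ghosts are therefore critical.

### 3.3. The Companion Models

For each background I choose $y$ so that $\sigma_t$ has the same fixed algebra for all $0<t<1$. The companion is the model defined by $\sigma_1$.

- In (A), let $y=\frac14{\rm ad}_{y_0}$, with $y_0={\rm diag}(1_n,-1_n)$ in one $sp(2n)$. The values of $s$ that move are $\frac14\pm\frac t4$, $\frac34\pm\frac t4$, $\frac12\pm\frac t2$, $\frac t2$ and $1-\frac t2$. At $t=1$ one block of $K$ has become symmetric, so $\sigma_1$ is an involution with fixed algebra $osp(2n|2n)$.
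- In (B) and (D), let $y=-{\rm ad}_x$. Its eigenvalues lie in $[-1,1]$, and $\sigma_1=1$.
- In (C), let $y$ be $\pm\frac14$ on the two odd blocks of each $psl(n|n)$ and zero on the even part. Then $\sigma_1$ is an involution exchanging the two copies.

In (B) and (D) the companion has $H=G$, so it is a pure current-current model at level zero. In (C) it is the principal chiral model coupled to currents of level zero. In both cases the group factor of any divergence is a connected graph with two legs, built from the structure constants and metric of one simple superalgebra. For $psl(n|n)$, $osp(2n+2|2n)$ and $D(2,1;\alpha)$, every such graph with at least one vertex is a multiple of the Killing form, and so vanishes [12,21]. These companions have $\beta=0$.

In (A) the companion is the symmetric space $PSL(2n|2n)/OSp(2n|2n)$ with critical ghosts. Let $E=e_{\mathfrak m}$ on $\mathfrak m$ and $E=e_{\mathfrak h}$ on $\mathfrak h$. The matter divergences vanish by an argument of Gade and Wegner [22], of the kind also used in [5,11].

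The group factor of a $\bar JJ$ divergence is built from structure constants and the projectors $\frac12(1\pm\sigma_1)$. Evaluate it in $gl(2n|2n)$. The inverse metric changes by terms containing the unit matrix, which every vertex annihilates. So the value on supertraceless currents is unchanged. In double line notation, using $\sigma_1J=-J$, the value is

$$c_1\,{\rm Str}(\bar JJ)+c_2\,{\rm Str}\bar J\;{\rm Str}J .$$

This must vanish when $J$ is the unit matrix, whose supertrace is zero. Hence $c_1=0$, and no matter counterterm appears at any order.

Since $\mathfrak h$ is simple, $e_{\mathfrak h}$ is the only other coupling. Set $e_{\mathfrak m}=R/2$ and $e_{\mathfrak h}=R\nu$. Formula (3.2) and the vanishing Killing form of $\mathfrak g$ give

$$\beta_{e_{\mathfrak h}}=C_{adj}\,(1-\nu^2)+O(R^{-1}).$$

The Killing form of $osp(2n|2n)$ is nonzero, so $C_{adj}\ne0$ and the zero at $\nu=1$ is simple. It can therefore be continued order by order in $1/R$. This companion is also conformal.

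Apply (3.7) to each companion, with $-y$ in place of $y$. This gives a curve of fixed points

$$E'(R)=R\,\iota\Theta+O(1)\in\mathcal C',\qquad\beta'(E'(R))=0, \tag{3.9}$$

where (3.6) identifies the leading term.

In (C) and (D), $y$ annihilates the gauge algebra of the $\mathbb Z_4$ coset. Then $\mathcal C'$ already consists of couplings of that coset, and (3.9) is the required series (2.5). This completes the proof for these two families.

### 3.4. Return to $AdS_5\times S^5$ and $AdS_4\times\mathbb{CP}^3$

In (A) and (B), $y$ breaks a factor $sp(2p)$ of $\mathfrak h$ to $gl(p)$, where $p=n$ in (A). Let $\Phi:\mathcal C\to\mathcal C'$ now be the map for the $\mathbb Z_4$ coset. It must be shown that (3.9) lies in its image.

Let $y_0={\rm diag}(1_p,-1_p)$ generate the center of $gl(p)$, with the sign that makes it positive on $\mathfrak h_+$. The critical level vanishes on $y_0$. So I may, and do, choose $N'$ and $\hat N'$ to have no component along it, both here and in obtaining (3.9). The corresponding couplings are then absent from (2.4) and from $\mathcal C'$.

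The map $\iota:\mathcal C\to\mathcal C'$ is injective. Indeed, if $\iota E$ is trivial it is antisymmetric. It vanishes on $\mathfrak h_+$, so it also vanishes on $\mathfrak h_-$. Then $E$ vanishes on $sp(2p)$, and $E=\iota E$ is itself trivial.

The leading order of (3.7) gives $\mathcal M'\iota=\iota\mathcal M$. The key fact is that

$$\mathcal M'\ \text{ is invertible on }\ \mathcal C'/\iota\mathcal C . \tag{3.10}$$

To prove it, normalize the metric so that the weights $\epsilon_i$ of $sp(2p)$ are orthonormal, and split its vector representation as $W\oplus W^*$. Then $\mathfrak h_+=S^2W$. By (3.6) and the vanishing Killing form,

$$\langle\zeta'-\zeta,v\rangle={\rm tr}_{\mathfrak h_-}{\rm ad}_v .$$

On a component of $y_0$ charge $q$, (3.4) then gives

$$\Box'-\Box=C_{sp(2p)}-C_{gl(p)}+(p+1)q .$$

The Casimirs of $sp(2p)$ on the vector, the traceless two-form and the adjoint are $2p+1$, $4p$ and $4p+4$. Those of $gl(p)$ on $W$, $\Lambda^2W$, $sl(p)$ and $S^2W$ are $p$, $2p-2$, $2p$ and $2p+2$. The shifts are as follows.

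| $sp(2p)$ module | components | $\Box'-\Box$ |
|---|---|---|
| vector | $W^*,\ W$ | $0,\ 2p+2$ |
| traceless two-form | $\Lambda^2W^*,\ sl(p),\ \Lambda^2W$ | $0,\ 2p,\ 4p+4$ |
| adjoint, without $y_0$ | $\mathfrak h_-,\ sl(p),\ \mathfrak h_+$ | $0,\ 2p+4,\ 4p+4$ |

Each eigenspace is multiplicity free in both models, so each irreducible component carries one coupling. In every row the first component keeps the old eigenvalue, and the others supply the new ones.

The old eigenvalues come from (3.3) and (3.4). In (A), $\zeta=0$, and the two $sp(2n)$ Casimirs enter $C$ with opposite signs. The fermionic eigenspaces are bifundamentals, and $\mathfrak g_{1/2}$ is the sum of the two traceless two-forms.

In (B), let $V$ be the fundamental of $gl(n+1)$. The modules in $\mathfrak m$ charged under $sp(2p)$ are

$$(V^*,{\bf 2p})\subset\mathfrak g_{1/4},\qquad({\bf 2p},{\bf 2r})\subset\mathfrak g_{1/2},\qquad(V,{\bf 2p})\subset\mathfrak g_{3/4}.$$

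On the fermionic ones $C=(2p+1)-(n+1)=p-r$. The sum (3.3) is empty for $s=\frac14$, so $\Box=0$ there. On the dual module ${\rm ad}_\zeta$ changes sign, so $\Box=-2C$. The result is

| family | $s$ | $\Box$ | new values of $\Box'$ |
|---|---|---|---|
| A | $1/4$ and $3/4$ | $0$ | $2n+2$ |
| A | $1/2$ | $-4n$ | $-2n,\ 4$ |
| B | $1/4$ | $0$ | $2p+2$ |
| B | $1/2$ | $-2n-2$ | $-2r$ |
| B | $3/4$ | $2r-2p$ | $2r+2$ |
| A and B | $1$ | $-4p-4$ | $-2p$ (if $p>1$), $\ 0$ |

There is exactly one new zero, on $\mathfrak h_+$. There is also a new trivial coupling, ${\rm ad}_{y_0}$, which removes one zero from the spectrum. By (3.5), the algebraic multiplicity of zero on $\mathcal C'$ is at most that on $\mathcal C$. Since $\iota$ is injective, this proves (3.10).

The last step is an induction of the type used in the reduction of couplings [23]. Choose a complement of $\iota\mathcal C$ in $\mathcal C'$. Order by order, the curve (3.9) can be written uniquely as

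$$E'(R)=\Phi(E(R))+v(R),$$

with $E(R)=R\Theta+O(1)$ and $v(R)=O(1)$ in the complement. Suppose $v$ starts with $v_mR^{-m}$, where $m\ge0$ and $v_m\neq0$. Expanding $\beta'(E')=0$ and using (3.7),

$$0=d\Phi\,\beta(E(R))+R^{-m-1}\mathcal M'v_m+O(R^{-m-2}).$$

Since $d\Phi=\iota+O(R^{-1})$ and $\iota$ is injective, the leading term of $d\Phi\,\beta$ lies in $\iota\mathcal C$. So $\mathcal M'v_m\in\iota\mathcal C$, and (3.10) forces $v_m=0$, a contradiction.

Hence $v=0$. Then $d\Phi\,\beta(E(R))=0$, and so $\beta(E(R))=0$. The families (A) and (B) are conformal to all orders.

## 4. Ghost Level and Central Charge in $AdS_5\times S^5$

### 4.1. Two Loop Beta Function

Take $\langle\,,\rangle={\rm Str}$, and let the ghosts have arbitrary levels $k_1,k_2$ for the two factors of $H$. There are no trivial couplings in this model. Consider the coupling on $\mathfrak g_{1/4}$.

By (3.3) and (3.5), its row of $\mathcal M$ vanishes. So for any choice of finite counterterms in $E=R\Theta+O(1)$,

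$$\beta_{1/4}=R^{-1}\beta_2(\Theta)_{1/4}+O(R^{-2}). \tag{4.1}$$

This coefficient is scheme independent. By section 3 it vanishes at $k_1=k_2=-3$, so only its dependence on the levels has to be computed.

The level enters through closed ghost loops. A two loop $\bar JJ$ divergence that depends on it has one ghost loop and one matter loop. The ghost loop is the gauge invariant effective action

$$\frac1{2\pi}\int d^2x\Big[\kappa\big(\bar A,\tfrac{\partial}{\bar\partial}\bar A\big)+\kappa\big(A,\tfrac{\bar\partial}{\partial}A\big)-2\kappa(\bar A,A)\Big]+O(A^3),$$

evaluated on $A=J_{\mathfrak h}$. It must be expanded to second order in $X$.

The second order variation of $J_{\mathfrak h}$ gives a tadpole. This vanishes without background currents and multiplies a curvature that is already quadratic in them, so it does not contribute. What remains is to substitute $A=[J,X]_{\mathfrak h}$ and $\bar A=[\bar J,X]_{\mathfrak h}$.

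The two nonlocal terms have no logarithmic divergence after angular integration. The local term is contracted with

$$\langle X^aX^b\rangle=\frac2R\log\frac\Lambda\mu\;\eta^{ab},$$

where $\eta^{ab}$ is the inverse of $\langle\,,\rangle$ on $\mathfrak m$. In the normalization of (2.3), this gives

$$-\kappa\big([\bar J,X]_{\mathfrak h},[J,X]_{\mathfrak h}\big)\ \to\ \frac2R\log\frac\Lambda\mu\;\langle\bar J,C_\kappa J\rangle,\qquad C_\kappa=\kappa(e^a,e^b)\,{\rm ad}_{e_a}{\rm ad}_{e_b}, \tag{4.2}$$

for dual bases $e_a,e^a$ of $\mathfrak h$. It is the analogue of the $F^2$ term in the heterotic metric beta function [24].

The Casimir of the ${\bf 4}$ of $so(5)$ with respect to ${\rm tr}_{\bf 4}$ is $\frac52$. The relative sign of the two factors in the supertrace appears twice in $C_\kappa$ and cancels. So $C_\kappa=\frac52(k_1+k_2)$ on $\mathfrak g_{1/4}=({\bf 4},{\bf 4})$. Combining this slope with the known zero,

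$$\beta_{1/4}=\frac{5\,(k_1+k_2+6)}{R}+O(R^{-2}). \tag{4.3}$$

For $SO(9,1)$ currents of level $k$, the leading term is $10(k+3)/R$. The model is therefore conformal if and only if $k=-3$. Without ghosts the leading term is $30/R$, so the matter coset is not conformal, as anticipated in [13].

### 4.2. Central Charge

Now take the pure spinor ghosts. Since $\mathfrak h$ is semisimple and $\sigma$ fixes nothing in $\mathfrak m$, no invariant operator of dimension one can be built from $J$ and $N$. The only invariant of dimension zero is the identity. So at a zero of $\beta$, the trace of the stress tensor on a curved world sheet reduces to the central charge term.

Osborn's consistency condition for Weyl transformations in two dimensions [25] has the form

$$\partial_I\tilde c=T_{IJ}\,\beta^J,$$

where $I$ labels the couplings and $\tilde c$ equals the central charge at fixed points. It holds order by order and does not require positivity. Thus $dc/dR=0$ along any curve of the form (2.5).

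The loop expansion gives $c=c_0+c_1R^{-1}+c_2R^{-2}+\dots$, so all corrections vanish. What is left is the free field value,

$$c=10-32+22=0 . \tag{4.4}$$

This last step is standard once a curve of fixed points is known. It applies equally to the BRST invariant curve of [5].

## 5. Concluding Remarks and Perspectives

For the cosets of subsection 2.2, a vanishing Killing form and critical ghosts guarantee conformal invariance to all orders. In $AdS_5\times S^5$ the condition on the level is also necessary. The value $-3$, known in flat space from matching the RNS Lorentz currents, is thus enforced by a two loop divergence in the curved background.

All statements concern formal power series in $1/R$. I have not shown that the fixed points built in section 3 preserve BRST symmetry, or the $N=2$ algebra of the hybrid string. For ghosts that break $SO(9,1)$, (4.3) requires only $k_1+k_2=-6$, and I have not proved that this weaker condition is sufficient.

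The $AdS_3\times S^3\times S^3$ coset is not covered. It has a conformal companion, the $D(2,1;\alpha)$ principal chiral model, but $\Box'$ has two extra zeros and (3.10) fails. It would be interesting to resolve this degeneracy, and to extend the method to backgrounds with mixed flux.

## References

[1] N. Berkovits, JHEP 04 (2000) 018, hep-th/0001035.

[2] N. Berkovits, M. Bershadsky, T. Hauer, S. Zhukov and B. Zwiebach, Nucl. Phys. B567 (2000) 61, hep-th/9907200.

[3] D. Kagan and C.A.S. Young, *Conformal Sigma-Models on Supercoset Targets*, hep-th/0512250.

[4] B.C. Vallilo, *One Loop Conformal Invariance of the Superstring in an $AdS_5\times S^5$ Background*, JHEP 12 (2002) 042, hep-th/0210064.

[5] N. Berkovits, *Quantum Consistency of the Superstring in $AdS_5\times S^5$ Background*, JHEP 03 (2005) 041, hep-th/0411170.

[6] N. Berkovits, *A New Limit of the $AdS_5\times S^5$ Sigma Model*, hep-th/0703282.

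[7] L. Mazzucato and B.C. Vallilo, *On the Non-renormalization of the AdS Radius*, arXiv:0906.4572.

[8] G. Bonelli, P.A. Grassi and H. Safaai, *Exploring Pure Spinor String Theory on $AdS_4\times\mathbb{CP}^3$*, JHEP 10 (2008) 085, arXiv:0808.1051.

[9] N. Berkovits, Nucl. Phys. B565 (2000) 333, hep-th/9908041.

[10] C.A. Daniel, *Covariant Quantization of the Superstring in $AdS_3\times S^3\times T^4$ with Mixed Flux*, arXiv:2411.18848.

[11] N. Berkovits, C. Vafa and E. Witten, JHEP 03 (1999) 018, hep-th/9902098.

[12] M. Bershadsky, S. Zhukov and A. Vaintrob, Nucl. Phys. B559 (1999) 205.

[13] C. Candu, T. Creutzig, V. Mitev and V. Schomerus, *Cohomological Reduction of Sigma Models*, arXiv:1001.1344.

[14] B. Feigin and E. Frenkel, Commun. Math. Phys. 128 (1990) 161; E. Frenkel, *Wakimoto Modules, Opers and the Center at the Critical Level*, Adv. Math. 195 (2005) 297.

[15] K. Costello and M. Yamazaki, *Gauge Theory and Integrability, III*, arXiv:1908.02289.

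[16] D. Bykov, *Quantum Flag Manifold σ-Models and Hermitian Ricci Flow*, arXiv:2006.14124.

[17] K. Sfetsos and K. Siampos, Nucl. Phys. B885 (2014) 583, arXiv:1405.7803.

[18] B. Kostant, Ann. Math. 74 (1961) 329; H. Garland and J. Lepowsky, Invent. Math. 34 (1976) 37.

[19] J. Rasmussen, hep-th/9706091; *Wakimoto Realization and Screening Operators for Affine Vertex Superalgebras*, arXiv:2612.24305.

[20] A. Manohar, G. Moore and P. Nelson, Phys. Lett. B152 (1985) 68; L. Alvarez-Gaumé and P. Ginsparg, Nucl. Phys. B262 (1985) 439.

[21] A. Babichenko, hep-th/0611214; P. Vogel, *Algebraic Structures on Modules of Diagrams*, J. Pure Appl. Algebra 215 (2011) 1292.

[22] R. Gade and F. Wegner, Nucl. Phys. B360 (1991) 213.

[23] R. Oehme and W. Zimmermann, Commun. Math. Phys. 97 (1985) 569.

[24] C.G. Callan, D. Friedan, E.J. Martinec and M.J. Perry, Nucl. Phys. B262 (1985) 593.

[25] H. Osborn, Nucl. Phys. B363 (1991) 486.
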